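\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the strong law for the area near the origin
of a self-similar growth-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.1cm}

\begin{abstract}
The genealogical tree of a self-similar growth-fragmentation carries an
intrinsic area measure. A theorem of Ged gives a deterministic equivalent,
almost surely and in $\mathbb{L}^1$, for the area of a small ball around the
root. We give a short proof, based on one elementary moment inequality,
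dominated convergence and truncation. No estimate on exponential functionals
of L\'evy processes is needed. As a consequence, one of the hypotheses of the
theorem can be removed.
\end{abstract}

\section{Introduction}

In a growth-fragmentation, as defined by Bertoin \cite{B17}, the size of each
cell follows a Markov process, and each downward jump creates a daughter cell
that carries the lost mass. When this process is self-similar with index
$\alpha<0$ and the cumulant function has two roots $\omega_-<\omega_+$,
Bertoin, Budd, Curien and Kortchemski \cite{BBCK} constructed an
\textit{intrinsic area measure} on the leaves of the genealogical tree. We
write $A(t)$ for the area of the leaves of height at most $t$.

Ged \cite[Theorem 1]{Ged} showed that $A(\epsilon)$ has an explicit
deterministic equivalent as $\epsilon\to0+$, provided that the tail of the
small negative jumps varies regularly with index $-\rho$, where
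$\max(2\omega_--\omega_+,|\alpha|)<\rho<\omega_-$. Through the connection
with random surfaces, this extends a result of Le Gall \cite[Theorem 3]{LG} on
the area near the boundary of the free Brownian disk. Our purpose is to give a
short proof of Ged's theorem, which is valid in the whole range
$|\alpha|<\rho<\omega_-$.

The only earlier proof of the general statement that we know of is the one in
\cite{Ged}. It first obtains the exact asymptotics of the mean of
$A(\epsilon)$ from the implicit renewal theory of Arista and Rivero
\cite[Theorem 7]{AR}, which is where $\rho>2\omega_--\omega_+$ comes from. It
then writes $A(\epsilon)$ as a sum over the daughters of the initial cell, and
evaluates the compensator of this sum by cutting the domain of integration
into three parts. Finally, it bounds a moment of the fluctuations, of an order
$p(\epsilon)$ that decreases to $1$, using a stopping time and the
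inequalities of Burkholder--Davis--Gundy and L\'epingle.

We keep from \cite{Ged} the sum over the daughters, its compensator, and the
use of a moment of order slightly above $1$. The simplification is that no
sharp estimate has to be known in advance. Crude power bounds are enough, and
they improve themselves: a bound $t^q$ for one cell gives a bound $t^{q+1}$
for the sum over its daughters (Lemma \ref{gain}). Starting from the trivial
case $q=0$, this provides the domination needed to pass to the limit in the
compensator in a single step. The same lemma, with one fixed $p>1$, shows that
the fluctuations are smaller than the mean by a power of $t$. Almost sure
convergence then follows from the monotonicity of $A$.

These steps have classical models. The gain of one power is akin to the
recursion for the moments of exponential functionals \cite{CPY}, the
domination argument is the one behind Breiman's lemma \cite{Br}, and
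truncation followed by interpolation along a subsequence is used as in
Etemadi's proof of the strong law of large numbers \cite{Et}.

Section 2 presents the model and the standard facts that we use. The theorem
is stated in Section 3 and proved in Section 4. Section 5 recalls its meaning
for random maps.

\section{Self-similar growth-fragmentations}

\paragraph{The cell process.}
Let $\xi$ be a L\'evy process that starts from $0$ and drifts to $-\infty$.
We denote by $\psi(q):=\log\mathbb{E}(e^{q\xi(1)})$ its Laplace exponent and
by $\Lambda$ its L\'evy measure, with
$\int_{(1,\infty)}e^y\Lambda(\dd y)<\infty$. Fix $\alpha<0$ and put
$a:=|\alpha|$. A cell of initial size $1$ follows the Lamperti transform
\[
X(t):=e^{\xi(\tau_t)},\qquad \tau_t=\int_0^tX(s)^{-a}\,\dd s,
\]
until it is absorbed at $0$ at time $\zeta:=\int_0^\infty e^{a\xi(v)}\dd v$.
A cell of initial size $x$ follows $(xX(tx^{-a}))_{t\ge0}$.

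A jump $y<0$ of $\xi$ removes the fraction $z=1-e^y$ of the cell. Let $\nu$ be
the image of $\Lambda|_{(-\infty,0)}$ under $y\mapsto z$, which is a measure
on $(0,1)$. The \textit{cumulant function} is
$\kappa(q):=\psi(q)+\int z^q\nu(\dd z)$. As in \cite{Ged}, we work under
Cram\'er's hypothesis: there are $0<\omega_-<\omega_+$ such that
\begin{equation}\label{cramer}
\kappa(\omega_-)=\kappa(\omega_+)=0,\qquad
-\infty<\kappa'(\omega_-)<0,\qquad \kappa<\infty\text{ near }\omega_+.
\end{equation}
We abbreviate $\omega:=\omega_-$. Since $\psi(\omega)\le\kappa(\omega)=0$, the
process $e^{\omega\xi}$ is a positive supermartingale. Hence
$X^*:=\sup_tX(t)\ge1$ exceeds $y$ with probability at most $y^{-\omega}$, and
\begin{equation}\label{sup}
\mathbb{E}\big((X^*)^r\big)<\infty,\qquad 0\le r<\omega.
\end{equation}

\paragraph{The cell-system and its area.}
Under $\cP_x$, with expectation $\cE_x$, we start from an Eve cell of size
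$x$. Whenever a cell makes a jump $-y<0$, a daughter of size $y$ is born, and
she evolves independently according to the same rules. Cells are labelled by
finite sequences $u$ of positive integers. Let $b_u$ and $x_u$ be the birth
time and the initial size of $u$. A \textit{leaf} is an infinite sequence
$\ell$, and its height $\zeta_\ell>0$ is the limit of the birth times of its
ancestors. The intrinsic area measure $\mathcal{A}$ gives the mass
$\lim_n\sum_{|v|=n}x_{uv}^\omega$ to the leaves that descend from $u$. We set
\[
A(t):=\mathcal{A}(\{\ell:\zeta_\ell\le t\}),
\]
which is non-decreasing and vanishes for $t\le0$. By construction,
\begin{equation}\label{scaling}
\text{the process $A$ under $\cP_x$ has the law of
$\big(x^\omega A(tx^{-a})\big)_t$ under $\cP_1$.}
\end{equation}

We take two facts from \cite{BBCK}. The first is that the total mass $\cM$ of
$\mathcal{A}$ satisfies
\begin{equation}\label{mass}
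\cE_1(\cM)=1\qquad\text{and}\qquad\cE_1(\cM^{p_0})<\infty
\quad\text{for some }p_0>1.
\end{equation}
See Section 2.3 and Lemma 2.3 there. (That lemma asks that $\xi$ be
non-lattice, which holds below because $\Lambda$ has infinite mass.)

\paragraph{The height of a typical leaf.}
Bias $\cP_1$ by $\cM$ and pick a leaf with law $\mathcal{A}/\cM$. The second
fact \cite[Section 4.3]{BBCK} is that the size of its ancestor follows the
Lamperti transform of a L\'evy process $\eta^-$ with Laplace exponent
$\kappa(\omega+\cdot)$. We denote the corresponding law by $\mathbb{P}_1^-$.
The height of the leaf is the absorption time
$I:=\int_0^\infty e^{a\eta^-(v)}\dd v$, so that
\begin{equation}\label{F}
F(t):=\cE_1(A(t))=\mathbb{P}_1^-(I\le t).
\end{equation}
This only serves to name the constant in the theorem. In the proof, $I$ could
be any random variable with distribution function $F$.

\paragraph{Summing over the daughters of Eve.}
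We work under $\cP_1$ and identify Eve with $X$. Sorting the leaves by their
ancestor in the first generation and using \eqref{scaling} gives
\begin{equation}\label{sum}
A(t)=\sum_{i\ge1}Z_i(t),\qquad
Z_i(t):=x_i^\omega A_i\big((t-b_i)x_i^{-a}\big),
\end{equation}
where the $A_i$ are independent copies of $A$, independent of $X$.

A jump of $\xi$ at time $v$ that removes a fraction $z$ creates a daughter
$i$ with $x_i=ze^{\xi(v-)}$ and $b_i=\int_0^ve^{a\xi(w)}\dd w$. The triples
$(v,z,A_i)$ form a Poisson point process with intensity
$\dd v\,\nu(\dd z)\,\cP_1(A\in\cdot)$, in the filtration generated by $\xi$
and these marks. Fix $t>0$ and a Borel function $G\ge0$ with $G(0)=0$. Then
$\sum_iG(Z_i(t))$ is the integral of a predictable function against this point
process. After the substitution $v=\tau_s$, the integral of the same function
against the intensity is
\[
S_G(t):=\int_0^{t\wedge\zeta}\dd s\,X(s)^{-a}\int\nu(\dd z)\,
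\cE_{zX(s)}\big(G(A(t-s))\big).
\]
The compensation formula and the $\mathbb{L}^2$ isometry for Poisson integrals
\cite[Section II.3]{IW} state that
\begin{align}
\cE_1\Big(\sum_iG(Z_i(t))\Big)&=\cE_1\big(S_G(t)\big),\label{mean}\\
\cE_1\Big(\Big|\sum_iG(Z_i(t))-S_G(t)\Big|^2\Big)
&=\cE_1\Big(\sum_iG(Z_i(t))^2\Big),\label{var}
\end{align}
where for \eqref{var} we assume that $G$ is bounded and that \eqref{mean} is
finite. When $G$ is the identity, we write $S(t)$ for $S_G(t)$.

\section{Main result}

Let $\overline{\Lambda}(x):=\Lambda((-\infty,-x))$. Our last assumption is
that
\begin{equation}\label{rho}
\overline{\Lambda}\text{ is regularly varying at $0+$ with index $-\rho$,}
\qquad|\alpha|<\rho<\omega_-.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{cramer} and \eqref{rho}. Then
$\mathbb{E}_1^-(I^{(\omega_--\rho)/\alpha})<\infty$ and, for every $x>0$,
\[
\frac{A(\epsilon)}
{\epsilon^{1+\omega_-/|\alpha|}\,\overline{\Lambda}(\epsilon^{1/|\alpha|})}
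\underset{\epsilon\to0+}{\longrightarrow}
\frac{|\alpha|\rho}{(\omega_--\rho)(\omega_-+|\alpha|-\rho)}\,
\mathbb{E}_1^-\big(I^{\frac{\omega_--\rho}{\alpha}}\big)\,x^{\alpha+\rho},
\]
$\cP_x$-almost surely and in $\mathbb{L}^1$.
\end{thm}

This is Theorem 1 of \cite{Ged} without the condition
$\rho>2\omega_--\omega_+$.

It is convenient to change the normalisation. Set
\[
\gamma:=\frac{\omega-\rho}{a},\qquad
V(t):=\int z^\omega\ind{z^a\le t}\,\nu(\dd z),\qquad h(t):=tV(t).
\]
The tail $\overline{\nu}(z):=\nu((z,1))=\overline{\Lambda}(-\log(1-z))$ is
equivalent to $\overline{\Lambda}(z)$ as $z\to0+$. In particular,
\begin{equation}\label{numom}
\int z^r\nu(\dd z)<\infty,\qquad r>\rho.
\end{equation}
Karamata's theorem \cite[Section 1.5.6]{BGT} gives
$\int_0^yz^{\omega-1}\overline{\nu}(z)\dd z\sim
y^\omega\overline{\nu}(y)/(\omega-\rho)$ as $y\to0+$. Therefore, by Fubini's
theorem,
\begin{equation}\label{V}
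V(y^a)=\omega\int_0^yz^{\omega-1}\overline{\nu}(z)\,\dd z
-y^\omega\overline{\nu}(y)
\underset{y\to0+}{\sim}\frac{\rho}{\omega-\rho}\,y^\omega\overline{\Lambda}(y).
\end{equation}
Thus $V$ is positive, bounded, non-decreasing and regularly varying at $0+$
with index $\gamma$, and $h$ has index $1+\gamma$. By \eqref{V}, the case
$x=1$ of the theorem says that
\begin{equation}\label{goal}
\frac{A(t)}{h(t)}\underset{t\to0+}{\longrightarrow}
c:=\frac{\mathbb{E}_1^-(I^{-\gamma})}{1+\gamma}<\infty,
\qquad\text{$\cP_1$-a.s.\ and in $\mathbb{L}^1$.}
\end{equation}
The general case then follows from \eqref{scaling}, because
$x^\omega h(tx^{-a})/h(t)\to x^{\omega-a(1+\gamma)}=x^{\alpha+\rho}$.

\section{Area near the origin}

In this section we assume \eqref{cramer} and \eqref{rho} and prove
\eqref{goal}. The letter $C$ stands for finite constants that do not depend on
$t$.

\subsection{Bounds on the moments}

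For $p\ge1$, put $\gamma_p:=(p\omega-\rho)/a$, so that $\gamma_1=\gamma$. The
proof rests on the following inequality.

\begin{lem}\label{gain}
Let $1\le p<1+a/\omega$ and $0\le q<\gamma_p$. If $\cE_1(A(t)^p)\le Ct^q$ for
all $t>0$, then
\[
\cE_1\Big(\sum_iZ_i(t)^p\Big)\le Ct^{q+1}\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Let $r:=p\omega-aq$, and note that $a<\rho<r<\omega+a$. By \eqref{scaling},
we have $\cE_x(A(t)^p)\le Cx^rt^q$ for all $x,t>0$. Inserting this in
\eqref{mean} yields
\[
\cE_1\Big(\sum_iZ_i(t)^p\Big)
\le Ct^{q+1}\,\cE_1\big((X^*)^{r-a}\big)\int z^r\nu(\dd z).
\]
The last two factors are finite by \eqref{sup} and \eqref{numom}.
\end{proof}

For $p=1$ the sum is $A(t)$ itself, so the lemma can be iterated.

\begin{lem}\label{negative}
For $0<q<1+\gamma$, we have $F(t)\le Ct^q$ for all $t>0$, and
$\mathbb{E}_1^-(I^{-q})<\infty$.
\end{lem}

\begin{proof}
Since $F\le1$, the set of $q\ge0$ such that $t^{-q}F(t)$ is bounded is an
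interval containing $0$. By Lemma \ref{gain}, if it contains some $q<\gamma$,
then it contains $q+1$. Its supremum $q^*$ thus satisfies
$q^*\ge1+\min(q^*,\gamma)$, which forces $q^*\ge1+\gamma$. This is the first
claim. Using it with an exponent in $(q,1+\gamma)$ shows that
$\mathbb{E}_1^-(I^{-q})=q\int_0^\infty t^{-q-1}F(t)\,\dd t$ is finite.
\end{proof}

In particular, $c<\infty$.

\subsection{The almost sure convergence}

We first find the limit of the compensator.

\begin{lem}\label{compensator}
As $t\to0+$, we have $S(t)/h(t)\to c$, $\cP_1$-almost surely and in
$\mathbb{L}^1$.
\end{lem}

\begin{proof}
By \eqref{scaling}, $\cE_x(A(t))=x^\omega\int\ind{x^ay\le t}F(\dd y)$. We
insert this in the definition of $S(t)$, integrate over $z$, and set $s=tu$:
\begin{equation}\label{ratio}
\frac{S(t)}{h(t)}=\int_0^1\dd u\int_{(0,\infty)}F(\dd y)\,\ind{tu<\zeta}\,
\frac{X(tu)^{\omega-a}}{V(t)}\,V\Big(t\,\frac{1-u}{yX(tu)^a}\Big).
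\end{equation}
As $t\to0+$ we have $X(tu)\to1$. Since $V$ is monotone and regularly varying,
the integrand tends to $(1-u)^\gamma y^{-\gamma}$, whose integral is $c$.

It remains to dominate. Because $\rho>a$, we can choose
$q\in(\gamma,1+\gamma)$ with $aq\le\omega-a$. There is $t_0>0$ such that
$V(2t)\le2^qV(t)$ for $t\le t_0$. Hence
$V(2^kt)\le2^{kq}V(t)V(\infty)/V(t_0)$ for all $t>0$ and integers $k\ge0$,
which gives Potter's bound
\[
V(\lambda t)\le C(1+\lambda^q)V(t)\qquad\text{for all }\lambda,t>0.
\]
As $X^*\ge1$, the integrand in \eqref{ratio} is then at most
\[
C\big(X(tu)^{\omega-a}+y^{-q}X(tu)^{\omega-a-aq}\big)
\le C(X^*)^{\omega-a}(1+y^{-q}).
\]
By \eqref{sup} and Lemma \ref{negative}, this is integrable with respect to
$\dd u\,F(\dd y)\,\dd\cP_1$. Dominated convergence gives both claims.
\end{proof}

A second use of Lemma \ref{gain} shows that $A$ is close to $S$.

\begin{lem}\label{fluctuation}
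There is $\delta>0$ such that $\cE_1(|A(t)-S(t)|)\le Ct^\delta h(t)$ for all
$t\in(0,1]$.
\end{lem}

\begin{proof}
Let $1<p<\min(p_0,1+a/\omega)$, so that $p<2$, and put
\[
R(t):=h(t)^{-p}\,\cE_1\Big(\sum_iZ_i(t)^p\Big).
\]
Split the identity into $G_1(y):=y\ind{y\le h(t)}$ and
$G_2(y):=y\ind{y>h(t)}$. Then $G_1(y)^2\le h(t)^{2-p}y^p$ and
$G_2(y)\le h(t)^{1-p}y^p$. Applying \eqref{var} to $G_1$ and \eqref{mean} to
$G_2$, we get
\begin{equation}\label{trunc}
\cE_1\big(|A(t)-S(t)|\big)\le h(t)\big(\sqrt{R(t)}+2R(t)\big).
\end{equation}

We now choose $p$. Let $\beta:=(p-1)/(p_0-1)$, and take $p$ so close to $1$
that $\gamma_p<(1-\beta)(1+\gamma)$. This is possible since at $p=1$ the
inequality reads $\gamma<1+\gamma$. For any $q\in(0,\gamma_p)$, H\"older's
inequality, \eqref{mass} and Lemma \ref{negative} with the exponent
$q/(1-\beta)$ give
\[
\cE_1(A(t)^p)\le F(t)^{1-\beta}\,\cE_1(\cM^{p_0})^\beta\le Ct^q,\qquad t>0.
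\]
Hence $R(t)\le Ct^{q+1}h(t)^{-p}$ by Lemma \ref{gain}. Now
$h(t)=t^{1+\gamma+o(1)}$ as $t\to0+$, and
\[
\gamma_p+1-p(1+\gamma)=(p-1)\Big(\frac{\rho}{a}-1\Big)>0.
\]
Taking $q$ close to $\gamma_p$, we obtain $R(t)\le Ct^{2\delta}$ on $(0,1]$
for some $\delta>0$, and the claim follows from \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{compensator} and \ref{fluctuation} give \eqref{goal} in
$\mathbb{L}^1$. Let $t_n:=n^{-2/\delta}$. By Lemma \ref{fluctuation}, the
series $\sum_n|A(t_n)-S(t_n)|/h(t_n)$ has finite mean, so its terms tend to
$0$ almost surely. With Lemma \ref{compensator}, this shows that
$A(t_n)/h(t_n)\to c$ almost surely. For $t_{n+1}\le t\le t_n$, the
monotonicity of $A$ and $h$ yields
\[
\frac{A(t_{n+1})}{h(t_n)}\le\frac{A(t)}{h(t)}\le\frac{A(t_n)}{h(t_{n+1})}.
\]
Since $t_{n+1}/t_n\to1$ and $h$ is regularly varying, we have
$h(t_{n+1})/h(t_n)\to1$. Both bounds therefore tend to $c$ almost surely,
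which proves \eqref{goal}.
\end{proof}

\begin{rem}
Taking expectations in \eqref{goal} gives $\mathbb{P}_1^-(I\le t)\sim c\,h(t)$
as $t\to0+$. This is the estimate that \cite{Ged} draws from \cite{AR} at the
start of the proof. Here it is a corollary.
\end{rem}

\section{Application to random maps}

\paragraph{Brownian and stable disks.}
We recall the application made in \cite[Section 6]{Ged}. For
$\theta\in(1,3/2]$, slicing large Boltzmann maps at all heights leads in the
limit to a growth-fragmentation \cite{BBCK} with
\[
\alpha=1-\theta,\quad\omega_-=\theta+\tfrac12,\quad\omega_+=\theta+\tfrac32,
\quad\overline{\Lambda}(\epsilon)\sim\frac{\Gamma(\theta)}{\pi}\,
\epsilon^{-\theta}.
\]
Here $\rho=\theta$, and Theorem \ref{main} becomes
\[
\epsilon^{-\frac{\theta-1/2}{\theta-1}}A(\epsilon)
\underset{\epsilon\to0+}{\longrightarrow}
\frac{2(\theta-1)\,\Gamma(\theta+1)}{\pi(\theta-1/2)}\,
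\mathbb{E}_1^-\big(I^{-\frac{1}{2(\theta-1)}}\big)\,x,
\qquad\text{$\cP_x$-a.s.\ and in $\mathbb{L}^1$.}
\]
The limit is proportional to the boundary length $x$. For $\theta=3/2$, this
corresponds to Le Gall's result \cite[Theorem 3]{LG}, up to the unit of
distance.

\paragraph{Cases beyond the original hypotheses.}
In these examples, adding a drift $d>0$ to $\xi$ replaces $\kappa(q)$ by
$\kappa(q)+dq$ and changes neither $\alpha$ nor $\rho$. As $d$ grows, the two
roots approach each other and eventually merge at a point larger than
$\theta+1/2$. Shortly before they do, we have $2\omega_--\omega_+>\rho$, while
\eqref{cramer} and \eqref{rho} still hold. Theorem \ref{main} thus covers
growth-fragmentations that were excluded in \cite{Ged}.

\end{document}
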